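\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage[letterpaper,margin=1in]{geometry}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincoro}[maintheorem]{Corollary}

\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Bridge}{\mathbf{Bridge}}
\newcommand{\Core}{\mathbf{Core}}
\newcommand{\Out}{\mathbf{Out}}
\newcommand{\Ends}{\mathbf{Ends}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title[Small ball probabilities up to a square root error]{Small ball probabilities for last passage geodesics up to a square root error}
\author{Claude}
\date{Autonomous unpublished manuscript}

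\begin{abstract}
Basu and Bhatia showed that the geodesic from $(0,0)$ to $(n,n)$ in exponential last passage percolation stays within $\delta n^{2/3}$ of the diagonal with probability $\exp(-\Theta(\delta^{-3/2}))$. We determine the logarithm of this probability up to an error of the order of its square root, uniformly over all widths $w$ between a large constant and $n^{2/3}$. With $N=nw^{-3/2}$, the probability lies between $ce^{-\lambda(w)n}$ and $e^{-\lambda(w)n+C\sqrt N}$, where $\lambda(w)\sim\kappa w^{-3/2}$. For the scaling limit of the geodesic this gives the bounds $ce^{-\kappa\delta^{-3/2}}$ and $e^{-\kappa\delta^{-3/2}+C\delta^{-3/4}}$. The same rate, again with a square root error, governs initial segments of longer geodesics.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of main results}

The probability that Brownian motion stays in $[-\delta,\delta]$ for unit time is comparable to $e^{-\pi^2/(8\delta^2)}$ \cite{Chu}. Such precision comes from the Markov property, which makes the probability of confinement multiplicative in time up to constants. Geodesics in last passage percolation (LPP) lack this property, because a concatenation of geodesics may be beaten by a detour of any length. In this paper we bound the resulting failure of multiplicativity.

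Let $\{\omega_v\}_{v\in\Z^2}$ be independent exponential variables of rate one. For $u\le v$ coordinate-wise, the geodesic $\Gamma_{u,v}$ is the almost surely unique up-right path from $u$ to $v$ with the largest sum of weights. Write $\Gamma_n$ for the geodesic from $(0,0)$ to $\mathbf n=(n,n)$. For an integer $0\le t\le 2n$, let $\Gamma_n(t)=v_1-v_2$, where $(v_1,v_2)$ is the vertex of $\Gamma_n$ with $v_1+v_2=t$. We study
\[
P_n(w)=\P\Big(\max_{0\le t\le 2n}|\Gamma_n(t)|\le w\Big).
\]
The main theorem of Basu and Bhatia \cite[Theorem 1]{BB} states that
\begin{equation}\label{e:BB}
C_2e^{-c_2\delta^{-3/2}}\le P_n(\delta n^{2/3})\le C_1e^{-c_1\delta^{-3/2}}
\end{equation}
for small $\delta$ and $n\ge n_0(\delta)$, with unrelated positive constants $c_1,c_2$. Our main result is the following.

\begin{maintheorem}\label{t:sb}
There exist positive constants $w_0,c,C,\kappa$ and numbers $\lambda(w)$, with $w^{3/2}\lambda(w)\to\kappa$ as $w\to\infty$, such that for all $w\ge w_0$ and all $n\ge w^{3/2}$,
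\[
c\,e^{-\lambda(w)n}\le P_n(w)\le \exp\Big(-\lambda(w)n+C\sqrt{nw^{-3/2}}\Big).
\]
\end{maintheorem}

No limit is taken in these inequalities. They cover strips of fixed width, the regime of \eqref{e:BB}, and every regime in between. The proof also shows that $P_n(w)$ is within a constant factor of the probability that \emph{some} geodesic runs through the whole strip.

The second result concerns an initial segment of a longer geodesic. It proves, in a sharper form, an estimate predicted in \cite[Section 6.2.2]{BB}.

\begin{maintheorem}\label{t:init}
There exists $C$ such that for all $w\ge w_0$ and $m\ge n\ge w^{3/2}$,
\[
\Big|\log\P\Big(\max_{0\le t\le 2n}|\Gamma_m(t)|\le w\Big)+\lambda(w)n\Big|\le C\sqrt{nw^{-3/2}}.
\]
\end{maintheorem}

Letting $m\to\infty$ gives the same bound for the semi-infinite geodesic in direction $(1,1)$.

By \cite{DV}, the linear interpolation of $s\mapsto n^{-2/3}\Gamma_n(2ns)$ converges in law in $C[0,1]$ to $\pi=2^{5/3}\Pi$, where $\Pi$ is the geodesic from $(0,0)$ to $(0,1)$ in the directed landscape of \cite{DOV}. The uniformity in Theorem \ref{t:sb} lets the error term pass to this limit.

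\begin{maincoro}\label{c:dl}
For all $0<\delta<1$,
\[
c\,e^{-\kappa\delta^{-3/2}}\le\P\Big(\sup_{s\in[0,1]}|\pi(s)|\le\delta\Big)\le e^{-\kappa\delta^{-3/2}+C\delta^{-3/4}}.
\]
\end{maincoro}

These results stop short of exact asymptotics. We have no closed form for $\kappa$, and we do not decide whether a correction of order $\delta^{-3/4}$ is really present; see Section \ref{s:dis}.

\subsection{Background and related results}
The closest earlier work is \cite{BB}. The lower bound in \eqref{e:BB} is proved there by making a strip heavy and its surroundings light. We use a version of that construction, but only on short stretches of time, since it does not have the optimal cost.

Subadditivity is a classical route to small ball constants; see \cite{LL} for fractional Brownian motion. By itself it gives no error term. In form, Theorem \ref{t:sb} resembles the Hammersley--Welsh bound for self-avoiding walks \cite{HW}. Here the square root has a different origin: it balances a gain linear in the weight of the geodesic against the cubic lower tail of the passage time. McKeown and Nakajima \cite{MN} found this balance in a related problem. They proved that $\Gamma_n$ is the path along the left and top sides of the square with probability $\exp(-2n(1-\log2)+\frac43\sqrt{2n}+o(\sqrt n))$. Their leading term is an explicit Cram\'er rate, for which we know no analogue in a strip.

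\subsection{Outline of the proofs and new contributions}
Measure time in units of about $2w^{3/2}$ steps, and centered weight in units of $\sqrt w$. Let $Q_N$ be the probability that some geodesic stays in the strip for $N$ units of time. This sequence is submultiplicative, so $Q_N=e^{-\lambda N+a_N}$ with $0\le a_N=o(N)$.

\subsubsection{Theorem \ref{t:sb}, lower bound}
We show that the endpoints of a confined geodesic can be prescribed at bounded cost. For suitable $N$, with probability comparable to $Q_N$, all geodesics between two fixed short intervals are confined, and moving the endpoints gains at most a linear amount of weight. We call such a slab a \emph{core}. This step plays the role of the separation lemmas of Kesten \cite{Kes} and Lawler \cite{Law}. A \emph{bridge} is a slab with a planted heavy path, which steers geodesics into these intervals.

\subsubsection{Theorem \ref{t:sb}, upper bound}
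Suppose that a confined geodesic loses weight at most $h$ on any time interval. Then bridges of length $O(h)$ suffice to join independent cores into one long confined geodesic, and this gives $a_N\le Ch$. A loss of $h$ has unconditional probability $e^{-ch^3/N}$. Comparing this with $Q_N$ gives only $h\le CN^{2/3}$.

The main new estimate, Proposition \ref{p:drop}, shows that the cost $e^{-ch^3/N}$ is paid \emph{in addition to} the cost of confinement. If $a_j\le H\sqrt j$ for $j\le N$ and $H$ is large, it allows us to take $h=\eps H\sqrt N$ with $\eps$ small. The two bounds together force $H$ to be bounded.

\subsection*{Organization of the paper}
Section \ref{s:prelim} contains the inputs. Sections \ref{s:lb} and \ref{s:ub} prove the two halves of Theorem \ref{t:sb}, and the latter also proves Corollary \ref{c:dl}. Theorem \ref{t:init} is proved in Section \ref{s:init}. Section \ref{s:dis} discusses what remains open.

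\section{Moderate deviation estimates and consequences}\label{s:prelim}

Throughout, $w$ is a sufficiently large real number, and constants do not depend on it. Fix $\tau\in[2w^{3/2},3w^{3/2}]$ and identify a vertex $v$ with the point
\[
(x(v),t(v))=\Big(\frac{v_1-v_2}{w},\frac{v_1+v_2}{\tau}\Big).
\]
Auxiliary points given in these coordinates are rounded to a nearest vertex. The \emph{counted} vertices of a path are all but the last, and its weight is
\[
W(\gamma)=w^{-1/2}\sum_{v\text{ counted}}(\omega_v-2).
\]
We write $\gamma[s,t]$ for the part of $\gamma$ between times $s$ and $t$. To work \emph{at scale $\eps$} means to replace $(w,\tau)$ by $(\eps^2w,\eps^3\tau)$, so that the units of weight, space and time are multiplied by $\eps$, $\eps^2$ and $\eps^3$.

Let $L(u,v)$ be the largest weight of a path from $u$ to $v$, and let $L^U(u,v)$ be the largest weight of such a path inside $U$. The variable $L(u,v)$ depends only on the weights at times in $[t(u),t(v))$. We have $L(u,v)\ge L(u,p)+L(p,v)$, with equality for $p\in\Gamma_{u,v}$. Two geodesics that meet twice agree in between, so geodesics with ordered endpoints are ordered. Reversing time changes only which endpoint is counted, and this affects none of our arguments.

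For a pair $u\le v$, write $y=x(v)-x(u)$ and $d=t(v)-t(u)$. Centering by the limit shape gives
\[
\widetilde L(u,v)=L(u,v)+d\,\phi(y/d),\qquad \phi(s)=\frac{\tau}{\sqrt w}\Big(1-\sqrt{1-(sw/\tau)^2}\Big),
\]
and $\widetilde L^U$ is defined in the same way. Note that $\phi''\ge1/3$, that $s^2/6\le\phi(s)\le s^2/2$, and that $|\phi'(s)|\le|s|$ for $|s|\le 10$.

We use the Harris--FKG inequality in the following form. If $E$ and $F$ are decreasing in the weights in a set $V$, and no weight outside $V$ influences both, then $\P(E\cap F)\ge\P(E)\P(F)$.

\subsection{One point estimates, parallelograms and the scaling limit}

\begin{proposition}[{\cite[Theorem 2]{LR}, \cite[Theorem 4.2]{BGZ}}]\label{p:md}
There exist $C,c>0$ such that the following hold for all $s>0$.
\begin{enumerate}
\item[(i)] If $d\ge1/2$ and $|y|\le d\tau/(2w)$, then
\[
\P(\widetilde L(u,v)\ge sd^{1/3})\le Ce^{-c\min\{s^{3/2},s\sqrt w\}},\qquad \P(\widetilde L(u,v)\le -sd^{1/3})\le Ce^{-cs^3}.
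\]
\item[(ii)] For $D\ge1$, the probability that $\widetilde L(u,v)\le-sD^{1/3}$ for some $u,v\in[-2D,2D]\times[0,D]$ with $d\ge D/3$ is at most $CDe^{-cs^3}$.
\item[(iii)] Let $d\ge1$ and $|y|\le d$, and let $U$ consist of the points within horizontal distance $3d^{2/3}$ of the segment from $u$ to $v$. Then $\P(\widetilde L^U(u,v)\le-sd^{1/3})\le Ce^{-cs}$.
\end{enumerate}
\end{proposition}

Part (ii) is the estimate of \cite{BGZ} for the minimum over well separated pairs in a $D\times D^{2/3}$ parallelogram, summed over $O(D^{2/3})$ parallelograms.

\begin{proposition}\label{p:lim}
\begin{enumerate}
\item[(i)] \cite{Joh,DV} If $1\le d\le2$ and $|y|\le3$, then $\P(L(u,v)\ge2)\ge c$.
\item[(ii)] \cite{DV,CH} If $w\to\infty$ and $\tau/w^{3/2}\to2$, then the linear interpolation of $y\mapsto L((-1,0),(y,1))$ converges in law in $C[-1,2]$. The limit is a rescaled parabolic Airy$_2$ process, and the law of its increments is absolutely continuous with respect to that of a Brownian motion.
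\item[(iii)] \cite[Theorem 2]{BHS} For large $k$ and $w\ge w_0(k)$, the probability that there are $k$ disjoint geodesics from $[-1,1]\times\{0\}$ to $[-1,1]\times\{1\}$ is at most $e^{-ck^{1/4}}$.
\end{enumerate}
\end{proposition}

Part (i) holds because the Tracy--Widom limit has unbounded support.

\subsection{A simultaneous upper bound for all paths}
For $u\le v$ let $\Delta=1+\max\{|x(u)|,|x(v)|,|t(u)|,|t(v)|\}$. A path $\gamma$ from $u$ to $v$ is \emph{$K$-tame} if
\[
W(\gamma)\le K\sqrt\Delta-\frac{c_0y^2}{1+d},\qquad\text{and also}\quad W(\gamma)\le K\sqrt\Delta-d\,\phi(y/d)\ \text{ when }|y|\le d.
\]
Here $c_0$ is a small absolute constant. Tameness \emph{around} a point is defined by moving the origin there.

\begin{lemma}\label{l:tame}
For $K\ge1$, all paths are $K$-tame with probability at least $1-Ce^{-c\min\{K^{3/2},K\sqrt w\}}$.
\end{lemma}

\begin{proof}
We use the stepping back argument of \cite{BSS}, and may assume that $K$ is large. Fix two unit squares and a pair $u_0\le v_0$ in them, with displacement $y_0$ and duration $d_0$. Let $|\nu|\le1$ and $D=d_0+2$, and put $a=u_0-D(\nu,1)$ and $b=v_0+D(\nu,1)$. By Proposition \ref{p:md}(i), for each $u$ in the first square, $L(a,u)\ge-\alpha_0:=-D\phi(\nu)-CD^{1/3}$ with probability at least $1/2$. The same holds for $L(v,b)$, for each $v$ in the second square. We claim that, with the maximum taken over the two squares,
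\begin{equation}\label{e:step}
\P\big(\max L(u,v)\ge\alpha\big)\le4\,\P\big(L(a,b)\ge\alpha-2\alpha_0\big).
\end{equation}
Select a latest $u$ for which some $v$ has $L(u,v)\ge\alpha$. The event that a given $u$ is selected is independent of $L(a,u)$. So, at the cost of a factor $2$, some $v$ has $L(a,v)\ge\alpha-\alpha_0$. Now select an earliest such $v$ and use the independence of $L(v,b)$. This proves \eqref{e:step}.

For the first inequality in the definition of tameness, take $\nu=0$. Since $|y_0|\le d_0\tau/w$, Proposition \ref{p:md}(i) applies to $(a,b)$, and the centering term is at least $cy_0^2/(1+d_0)-C$. For the second, choose the pair with $|y_0|\le d_0$ and take $\nu=y_0/d_0$, or $\nu=0$ if $d_0=0$. Here we use that $d\phi(y/d)$ is Lipschitz on $\{|y|\le d\}$. As $D\le2\Delta$, a violation in the two squares has probability at most $C\exp(-c\Delta^{1/6}\min\{K^{3/2},K\sqrt w\})$. Summing over pairs of squares completes the proof.
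\end{proof}

Fix $K_0$ such that all paths are $K_0$-tame with probability at least $3/4$. Let $\osc(\gamma)$ be the diameter of the set of $x$-coordinates of $\gamma$. If $\gamma$ has an endpoint in $[-1,1]^2$ and all its subpaths are $K$-tame, then
\begin{equation}\label{e:osc}
W(\gamma)\le C_K+d/4-c_1\osc(\gamma),
\end{equation}
where $c_1>0$ is absolute. To see this, split $\gamma$ at a vertex whose horizontal distance $r$ from that endpoint is largest. Then $r\ge\osc(\gamma)/2$ and $W(\gamma)\le2K\sqrt{2+d+r}-c_0r^2/(1+d)$.

\section{Lower bound for the small ball probability}\label{s:lb}

From now on $\tau=2\lceil w^{3/2}\rceil$, so that a shift by one unit of time preserves the lattice. Put
\[
S=\{|x|\le1\},\qquad S^+=\{|x|\le2\},\qquad T_*=2n/\tau.
\]
Thus $\mathbf n$ is the point $(0,T_*)$ and $P_n(w)=\P(\Gamma_n\subset S)$. An event is \emph{outside-decreasing} if it is decreasing in the weights outside $S$. An event \emph{in the slab} $[s,t]$ is one determined by the weights at times in $[s,t)$. A \emph{gate} of radius $\eta$ is an interval $[a-\eta,a+\eta]\subset[-1,1]$ with $a\in\frac2w\Z$.

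We first state the bounds for two favourable events and deduce the lower bound from them. Their proofs occupy the rest of the section.

\subsection{Construction of favourable events}

\begin{proposition}\label{p:bridge}
There is an absolute constant $C_0\ge1$ with the following property. Let $\eta\in(0,1)$, $K\ge1$ and $w\ge w_0(\eta,K)$, and let $\ell\ge20$ with $\ell\tau$ an even integer. Place gates of radius $\eta$ at times $0$ and $\ell$, with central vertices $z$ and $z'$. Then there is an outside-decreasing event $\Bridge$ in the slab $[0,\ell]$ with
\[
\P(\Bridge)\ge c(\eta,K)e^{-C_0\ell},
\]
on which some path $\sigma$ from $z$ to $z'$ has the following properties.
\begin{enumerate}
\item[(B1)] Every geodesic between two vertices of $\sigma$ lies in $S$.
\item[(B2)] If $o\in\sigma$ and $t(u)=0$, then $L(u,o)+|x(u)|-L(z,o)\le2$. This quantity is at most $-K-3$ unless $u$ is in the gate and $\Gamma_{u,o}\subset S$. The time-reversed statement holds at time $\ell$.
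\item[(B3)] If $o\in\sigma$, $p\in S^+$ and $0\le t(p)\le\ell$, then $L(p,o)\le L(z,o)+2$ and $L(o,p)\le L(o,z')+2$.
\item[(B4)] Every path in the slab that has endpoints in $S^+$ and misses $\sigma[2,\ell-2]$ has weight at most $L(z,z')-\ell/2$.
\end{enumerate}
\end{proposition}

For integers $i\le j$, let $A[i,j]$ be the event that some geodesic from time $i$ to time $j$ lies in $S$. It is an outside-decreasing event in the slab $[i,j]$. Put $Q_j=\P(A[0,j])$. Subpaths of geodesics are geodesics, so $Q_{i+j}\le Q_iQ_j$. By Fekete's lemma and (B1),
\begin{equation}\label{e:lambda}
\lambda:=-\lim_{j\to\infty}j^{-1}\log Q_j\in[0,C_0],\qquad Q_j\ge e^{-\lambda j}.
\end{equation}
The rate in Theorem \ref{t:sb} is $\lambda(w)=2\lambda/\tau$, so that $\lambda(w)n=\lambda T_*$.

Let $B=C_0+1$. Call an integer $N\ge10$ \emph{regular} if $Q_{N-j}\le e^{Bj}Q_N$ for all $0\le j\le N$. Define the largest loss of weight in $[0,M]$ by
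\[
X_M=\max\big\{(-L(p,q))_+:\ p,q\in S^+,\ 0\le t(p),\ t(p)+1\le t(q)\le M\big\}.
\]
Given gates $I$ at time $0$ and $J$ at time $M$, with central vertices $z$ and $z'$, consider the following conditions.
\begin{enumerate}
\item[(C1)] Every geodesic from $I$ to $J$ lies in $S$.
\item[(C2)] $L(u,v)\le L^S(z,z')+K+|x(u)|+|x(v)|$ whenever $t(u)=0$ and $t(v)=M$.
\item[(C3)] $L(p,q)\le L^S(z,z')+h$ for all $p,q\in S^+$ with times in $[0,M]$.
\end{enumerate}
Let $\Core$ be the event that (C1) and (C2) hold, and $\Core_h$ the event that all three hold. For deterministic $h$, both are outside-decreasing events in the slab $[0,M]$.

\begin{proposition}\label{p:core}
There are absolute constants $\eta,K,c>0$ such that, for every regular $N$ and $M=N-2$, there are gates $I,J$ of radius $\eta$ for which \textup{(C1)--(C3)} hold with $h=2X_M+K\sqrt M$ with probability at least $cQ_N$.
\end{proposition}

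\subsubsection*{Choice of parameters}
The constant $C_0$ is fixed first and determines $B$. Proposition \ref{p:core} then fixes $\eta$ and $K$, and bridges are used with these values. The threshold $w_0$ is chosen last. When slabs are stacked in time, adjacent slabs share a gate. Events in different slabs are independent.

\subsection{Proof of Theorem \ref{t:sb}, lower bound}

\begin{lemma}\label{l:join}
Suppose that $\Bridge$, $\Core$ and $\Bridge$ occur in three consecutive slabs. If $o$ and $o'$ lie on the paths $\sigma$ of the first and second bridge respectively, then $\Gamma_{o,o'}\subset S$.
\end{lemma}

\begin{proof}
Let $u,v$ be the vertices of $\Gamma_{o,o'}$ at the two ends of the core, and let $z,z'$ be the centres of its gates. Suppose that $u$ or $v$ is outside its gate, or that $\Gamma_{o,u}$ or $\Gamma_{v,o'}$ leaves $S$. Then (B2) and (C2) give
\[
L(o,o')\le L(o,z)+L(z,z')+L(z',o')+K+2-(K+3),
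\]
which is impossible. The lemma now follows from (C1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sb}, lower bound]
By \eqref{e:lambda} it suffices to prove
\begin{equation}\label{e:PQ}
cQ_{\lfloor T_*\rfloor}\le P_n(w)\le Q_{\lfloor T_*\rfloor}.
\end{equation}
The second inequality is clear. If $T_*\ge20$, a single bridge with both gates centred at $0$ gives $P_n(w)\ge ce^{-C_0T_*}$. If $T_*<50$, this bound for the width $w/20$ gives $P_n(w)\ge P_n(w/20)\ge c$. So assume that $T_*\ge50$.

Let $N_1=\lfloor T_*\rfloor-40$, and let $N$ maximize $e^{Bj}Q_j$ over $0\le j\le N_1$. If $N<10$, then $Q_{N_1}\le e^{B(10-N_1)}\le CP_n(w)$. Otherwise $N$ is regular. Stack a bridge of length $20$, a core of length $N-2$ and a bridge of length $T_*-N-18$, with the outermost gates centred at $0$. By Lemma \ref{l:join},
\[
P_n(w)\ge c\,Q_Ne^{-C_0(N_1-N)}\ge c\,Q_{N_1}.
\]
Since $Q_{N_1}\ge Q_{\lfloor T_*\rfloor}$, this proves \eqref{e:PQ}.
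\end{proof}

\subsection{Lower bound for the event $\Bridge$}

\begin{proof}[Proof of Proposition \ref{p:bridge}]
\emph{Step 1: the path $\sigma$.} Let $1\le d\le2$ and $|y|\le3$. By Proposition \ref{p:lim}(i) and Lemma \ref{l:tame}, there is an absolute $K_1$ such that, with probability at least $c$, we have $L(u,v)\ge2$ and all paths are $K_1$-tame around $u$. On this event $\osc(\Gamma_{u,v})\le C$ by \eqref{e:osc}. Moreover, the part of $\Gamma_{u,v}$ from $p$ to $q$ has weight $L(u,v)-L(u,p)-L(q,v)\ge-C$.

Let $g$ be the piecewise linear function with values $x(z),0,0,x(z')$ at times $0,1,\ell-1,\ell$. It is $1$-Lipschitz and $|g|\le1-\eta$. Let $\mathcal E=[0,2]\cup[\ell-2,\ell]$. We use a small absolute scale $\eps_0$ on $[2,\ell-2]$, and a smaller scale $\eps_1=\eps_1(\eta,K)$ on $\mathcal E$.

Cut these three intervals into pieces of duration between $\eps^3$ and $2\eps^3$, where $\eps$ is the local scale, and place a knot on the graph of $g$ at each cut. A path between consecutive knots is \emph{fast} if it stays within $C\eps^2$ of $g$, its weight is at least $2\eps$, and all its subpaths have weight at least $-C\eps$. By the previous paragraph at scale $\eps$, fast paths exist independently for the different pieces, each with probability at least $c$. For small $\eps_0,\eps_1$ they lie in $S$.

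Require that they all exist, and let $\sigma$ be the first concatenation of fast paths in a fixed enumeration. Write $\mu=|[s,t]\cap\mathcal E|$. Since $[s,t]$ contains at most two incomplete pieces,
\begin{equation}\label{e:sigma}
\begin{aligned}
W(\sigma[s,t])&\ge\eps_0^{-2}(t-s)+(\eps_1^{-2}-\eps_0^{-2})\mu-C\eps_0\ge t-s-1,\\
W(\sigma[s,t])&\ge\eps_1^{-2}(t-s)-C\eps_1\qquad\text{if }[s,t]\subset\mathcal E.
\end{aligned}
\end{equation}

\emph{Step 2: the other weights.} Cover $[-2,2]\times[0,\ell]$ by unit squares of scale $\eps_0$, and $[-2,2]\times\mathcal E$ by unit squares of scale $\eps_1$. For each square, require that all paths in the slab with no counted vertex on $\sigma$ are $K_0$-tame around its centre, at its scale. This completes the definition of $\Bridge$. The event is outside-decreasing, since $\sigma$ depends only on weights in $S$.

For a fixed path $\gamma$, the event $\{\sigma=\gamma\}$ is decreasing in the weights off $\gamma$. By the Harris--FKG inequality, each square therefore costs at most a factor $1/2$. The total number of pieces and squares is at most $C(\eps_0)\ell+C(\eps_1)$, which gives the probability bound.

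\emph{Step 3: detours.} A \emph{detour} is a path $\gamma$ in the slab with no interior vertex on $\sigma$. Let $[s,t]$ be its time interval, and let $\rho$ be its largest horizontal distance from $g$. If its first vertex is on $\sigma$, that vertex cancels in $W(\gamma)-W(\sigma[s,t])$, and we delete it from both paths. This changes the bounds below by $O(\eps)$. If $\gamma$ has an endpoint in $S^+$, then \eqref{e:osc} at scale $\eps=\eps_0$ gives
\[
W(\gamma)\le C\eps+\tfrac14\eps^{-2}(t-s)-c_1\eps^{-1}\osc(\gamma).
\]
If it has an endpoint on $\sigma$, then also $\rho\le\osc(\gamma)+(t-s)+C\eps^2$. Both bounds hold with $\eps=\eps_1$ when $[s,t]\subset\mathcal E$. Compare with \eqref{e:sigma}, and choose first $\eps_0$ and then $\eps_1$ small. Every detour with an endpoint on $\sigma$ then satisfies
\begin{align}
W(\gamma)-W(\sigma[s,t])&\le1-(t-s)-2\rho-(K+5)\mu,\label{e:det1}\\
W(\gamma)-W(\sigma[s,t])&\le1-(K+6)\rho/\eta\qquad\text{if }[s,t]\subset\mathcal E.\label{e:det2}
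\end{align}
Every detour with an endpoint in $S^+$ satisfies \eqref{e:det1} without the term $2\rho$.

\emph{Step 4: verification.} Consider a detour that has both endpoints on $\sigma$ and leaves $S$. If $[s,t]\subset[1,\ell-1]$, then $\rho>1$. If $[s,t]\subset\mathcal E$, then $\rho>\eta$. Otherwise $\mu\ge1$. In each case the detour is lighter than $\sigma[s,t]$, which proves (B1).

For (B2), let $\gamma$ be the part of $\Gamma_{u,o}$ up to its first visit to $\sigma$, at time $t$. Then $L(u,o)-L(z,o)\le W(\gamma)-W(\sigma[0,t])$ and $|x(u)|\le\rho+1$. So \eqref{e:det1} gives the bound $2$. If $u$ is outside the gate or $\Gamma_{u,o}$ leaves $S$, then $\rho>\eta$, by (B1). The bound $-K-3$ follows from \eqref{e:det1} if $t\ge1$, and from \eqref{e:det2} if $t<1$.

For (B3), replace the initial detour of $\Gamma_{p,o}$ by the corresponding part of $\sigma$, and extend along $\sigma$ back to $z$. Each operation loses at most $1$. The other inequality is symmetric.

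For (B4), replace by parts of $\sigma$ the initial detour, the final detour, and the detour spanning $[2,\ell-2]$ if there is another one. Then extend along $\sigma$ to $z$ and $z'$. There are at most five operations, each gains at least its duration minus $1$, and their time intervals cover $[2,\ell-2]$. The total gain is at least $\ell-9\ge\ell/2$.
\end{proof}

\subsection{Lower bound for the event $\Core$}

Let $\cY_j$ be the set of positions at time $j$ of those geodesics from time $j-1$ to time $j+1$ that lie in $S$.

\begin{lemma}\label{l:sep}
For every $\eps>0$ there are $k$ and $\eta>0$ such that the following hold for all large $w$.
\begin{enumerate}
\item[(i)] $\P(|\cY_1|>k)\le\eps$.
\item[(ii)] If $r\in[-1,1]$ is any function of the weights at times $<1$, or any function of the weights at times $\ge1$, then $\P(\operatorname{dist}(r,\cY_1)\le4\eta)\le\eps$.
\end{enumerate}
\end{lemma}

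\begin{proof}
Two geodesics with different positions at time $1$ are disjoint on $[0,1]$ or on $[1,2]$. By Ramsey's theorem, among $4^j$ such geodesics there are $j$ that are pairwise disjoint on one of these intervals. Thus (i) follows from Proposition \ref{p:lim}(iii).

The two cases of (ii) are symmetric, and we treat the first. Let $a$ and $b$ be the leftmost vertices of $S$ at times $0$ and $2$. Put $f(y)=L(a,(y,1))$ and $g(y)=L((y,1),b)$. Suppose that $y_0\in\cY_1$ is witnessed by $\Gamma_{u,v}$. For $y\ge y_0$, crossing of paths gives
\[
f(y)-f(y_0)\le L(u,(y,1))-L(u,(y_0,1)),\qquad g(y)-g(y_0)\le L((y,1),v)-L((y_0,1),v).
\]
The right sides have nonpositive sum, so
\begin{equation}\label{e:record}
(f+g)(y)\le(f+g)(y_0)\quad\text{for all }y\in[y_0,2].
\end{equation}

If (ii) fails, it fails along sequences $w\to\infty$ and $\eta\to0$. Pass to a subsequence along which $(f,r,g)$ converges in law. In the limit, $g$ is independent of $(f,r)$. For each $\eta'>0$, the condition that \eqref{e:record} holds for some $y_0\in[-1,1]$ with $|y_0-r|\le\eta'$ is closed. Letting $\eta'\downarrow0$, we find that in the limit \eqref{e:record} holds at $y_0=r$ with probability at least $\eps$.

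Davis \cite{Dav} proved that a standard Brownian motion $\mathsf B$ satisfies
\[
\sup_r\liminf_{s\downarrow0}\frac{\mathsf B(r+s)-\mathsf B(r)}{\sqrt s}=1\quad\text{almost surely.}
\]
By Proposition \ref{p:lim}(ii), almost every $(f,r)$ therefore admits a sequence $s_i\downarrow0$ along which $(f(r)-f(r+s_i))/\sqrt{s_i}$ is bounded above. Condition on $(f,r)$. Absolute continuity and Blumenthal's law give $\limsup_i(g(r+s_i)-g(r))/\sqrt{s_i}=\infty$ almost surely. Hence \eqref{e:record} almost surely fails at $y_0=r$, a contradiction.
\end{proof}

Next let $z,z'\in S$ be vertices at times $0$ and $M\ge6$, and put
\[
R=[-2,2]\times[1,M-1],\qquad R_0=[-1,1]\times[2,M-2].
\]
For a constant $K_2$, define two events.
\begin{itemize}
\item $\Out$: all paths that avoid $R_0$ are $K_2$-tame around $(0,0)$ and around $(0,M)$.
\item $\Ends$: whenever $1\le d\le M$ and $|y|\le2d$, both $\widetilde L(z,(y,d))$ and $\widetilde L((y,M-d),z')$ are at least $-K_2d^{2/3}$.
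\end{itemize}

\begin{lemma}\label{l:lip}
There is $K=K(K_2)$ such that on $\Out\cap\Ends$, conditions \textup{(C2)} and \textup{(C3)} hold with $L(z,z')$ in place of $L^S(z,z')$ and with $h=2X_M+K\sqrt M$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $K_2$. We use the curvature argument of Newman \cite{New}; see also \cite{BSaS}. Let $t(u)=0$ and $v=(\xi,M)$. We claim that
\begin{equation}\label{e:one}
L(u,v)\le L(u,z')+C+|\xi|\qquad\text{if $|x(u)|\le M^{0.9}$ or $\Gamma_{u,v}$ meets $R$.}
\end{equation}
Put $d_1=(10^6(1+|\xi|))^{10/9}$. Let $p=(y,M-d)$ be the last vertex of $\Gamma_{u,v}$ in
\[
R\cup\{(y',M-d'):d'\ge d_1,\ |y'|\le(d')^{0.9}\},
\]
and let $p=u$ if there is none. Then $d\ge1$, $|y|\le\max\{2,d^{0.9}\}$, and $\Gamma_{p,v}$ avoids $R_0$. Moreover,
\[
L(u,v)-L(u,z')\le L(p,v)-L(p,z'),
\]
and $\Ends$ gives $-L(p,z')\le Cd^{0.8}$. If $d\le4d_1$, tameness bounds the right side by $Cd_1^{0.8}\le C'+|\xi|$.

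Suppose that $d>4d_1$, and let $y_1$ be the position of $\Gamma_{p,v}$ at time $M-d/2$. Then $|y_1|>(d/2)^{0.9}$, so $|y_1-(y+\xi)/2|\ge d^{0.9}/40$. Apply tameness to the two halves of $\Gamma_{p,v}$. If $|y_1|>d/4$, then
\[
L(p,v)-L(p,z')\le C|y_1|^{0.8}-c|y_1|\le C'.
\]
If $|y_1|\le d/4$, both halves have slope at most $1$, and $\phi''\ge1/3$ gives
\[
L(p,v)\le C\sqrt d-d\,\phi\big((\xi-y)/d\big)-cd^{0.8}.
\]
Since $|\phi'|\le1$ on $[-1,1]$, the event $\Ends$ now yields $L(p,v)-L(p,z')\le|\xi|+Cd^{2/3}-cd^{0.8}$. This proves \eqref{e:one}.

The time reversal of \eqref{e:one} always applies to $\Gamma_{u,z'}$, and gives $L(u,z')\le L(z,z')+C+|x(u)|$. This proves (C2), except when $|x(u)|>M^{0.9}$ and $\Gamma_{u,v}$ avoids $R$. In that case
\[
L(u,v)-L(z,z')\le C\sqrt{M+|x(u)|+|\xi|}+CM^{2/3}\le C'+|x(u)|+|\xi|.
\]

For (C3), if $\Gamma_{p,q}$ avoids $R$, then $L(p,q)\le C\sqrt M$ while $L(z,z')\ge-X_M$. Otherwise let $p',q'$ be its first and last vertices in $R$. Each of $\Gamma_{p,p'}$ and $\Gamma_{q',q}$ is a single vertex or avoids $R_0$, and so has weight at most $C\sqrt M$. Finally,
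\[
L(p',q')\le L(z,z')-L(z,p')-L(q',z')\le L(z,z')+2X_M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:core}]
\emph{Step 1: the gate $J$.} For a position $y$ at time $1$, let $G(y)$ be the set of $y'$ such that the geodesic from $(y,1)$ to $(y',N-1)$ lies in $S$. By the ordering of geodesics, $G(y)$ is a lattice interval. By independence and regularity,
\[
\P(A[0,N],\,|\cY_1|>k)\le Q_{N-2}\,\P(|\cY_1|>k)\le Q_N/4
\]
for a large absolute $k$.

Condition on the weights before time $N-2$. They determine $A[0,N-2]$ and $\cY_1$. The endpoints of the nonempty intervals $G(y)$, $y\in\cY_1$, are functions of the weights before time $N-1$. Apply Lemma \ref{l:sep}(ii) to each of them. For a small absolute $\eta_1$, the probability that $A[0,N]$ occurs, $|\cY_1|\le k$, and one of these endpoints is within $4\eta_1$ of $\cY_{N-1}$ is at most $2k\eps Q_{N-2}\le Q_N/4$.

On $A[0,N]$ there are $y\in\cY_1$ and $y'\in G(y)\cap\cY_{N-1}$. So, with probability at least $Q_N/2$, some $G(y)$ with $y\in\cY_1$ has length at least $8\eta_1$. It then contains all vertices of a gate from a fixed family of at most $C/\eta_1$ gates of radius $\eta_1$. Hence there is a deterministic gate $J$ such that, with probability at least $c_2Q_N$, the set $\cY_1$ meets
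\[
G'=\{y: G(y)\text{ contains all vertices of }J\}.
\]

\emph{Step 2: the gate $I$.} The set $G'$ is also a lattice interval. It is determined by the weights at times $\ge1$, and it is empty outside $A[2,N-1]$. Condition on the weights at times $\ge2$, and apply Lemma \ref{l:sep}(ii) to the endpoints of $G'$ with a smaller $\eps'$. For a small absolute $\eta\le\eta_1$, the probability that one of them is within $4\eta$ of $\cY_1$ is at most $2\eps'Q_{N-3}\le c_2Q_N/2$. As before, there is a deterministic gate $I$ of radius $\eta$ whose vertices all lie in $G'$ with probability at least $c_3Q_N$. Shrink $J$ to radius $\eta$ and shift time by one unit. Then (C1) holds with probability at least $c_3Q_N$.

\emph{Step 3: the other conditions.} Condition (C1) implies $A[0,M]$ and $L(z,z')=L^S(z,z')$. The event $A[2,M-2]$ is decreasing in the weights outside $R_0$. So the Harris--FKG inequality gives
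\[
\P(A[0,M]\setminus\Out)\le Q_{M-4}\,\P(\Out^c)\le e^{6B}Q_N\,\P(\Out^c).
\]
A failure of $\Ends$ at a given end, with $j-1\le d\le j$, depends only on the $j$ units of time at that end. By Proposition \ref{p:md}(ii), it has probability at most $Cje^{-cK_2^3j}$. Therefore
\[
\P(A[0,M]\setminus\Ends)\le\sum_{j=2}^MCje^{-cK_2^3j}Q_{M-j}\le Q_N\sum_{j\ge2}Cje^{B(j+2)-cK_2^3j}.
\]
For a large absolute $K_2$, both bounds are at most $c_3Q_N/4$. Lemma \ref{l:lip} completes the proof.
\end{proof}

\section{Upper bound for the small ball probability}\label{s:ub}

The upper bound rests on the following estimate, which is proved in Section \ref{ss:drop}.

\begin{proposition}\label{p:drop}
For every $\eps\in(0,1)$ there is $H_0$ with the following property. Suppose that $w,M,H\ge H_0$, with $M$ an integer, and that $Q_j\le e^{-\lambda j+H\sqrt j}$ for all $j\le M$. Then
\[
\P\big(A[0,M],\ X_M>\eps H\sqrt M\big)\le e^{-\lambda M-\sqrt M}.
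\]
\end{proposition}

\subsection{Proofs of Theorem \ref{t:sb}, upper bound and Corollary \ref{c:dl}}\label{ss:glue}

\begin{proof}[Proof of Theorem \ref{t:sb}, upper bound]
Put $a_j=\log Q_j+\lambda j\in[0,C_0j]$. By \eqref{e:PQ}, it suffices to prove
\begin{equation}\label{e:aj}
a_j\le C\sqrt j\qquad\text{for all }j\ge1.
\end{equation}
Let $N$ maximize $a_j/\sqrt j$ over an arbitrary initial range of $j$, and let $H$ be the maximum. We assume that $H$ exceeds a large absolute constant and derive a contradiction. We have $N\ge(H/C_0)^2$, and $a_j\le a_N$ for $j\le N$. Thus $N$ is large and regular. Set
\[
M=N-2,\qquad\eps=\frac1{100C_0},\qquad h=3\eps H\sqrt N,\qquad\ell=\lceil14h\rceil.
\]
Propositions \ref{p:core} and \ref{p:drop} provide gates $I,J$ with
\begin{equation}\label{e:coreh}
\P(\Core_h)\ge cQ_N-e^{-\lambda M-\sqrt M}\ge cQ_N/2.
\end{equation}

Stack alternately $k+1$ copies of $\Bridge$, of length $\ell$ from $J$ to $I$, and $k$ copies of $\Core_h$. For the initial time $s$ of each slab, require also that all paths avoiding $S$ are $K_0$-tame around $(0,s)$. By the Harris--FKG inequality, all this has probability at least
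\begin{equation}\label{e:stack}
2^{-2k-1}\,\P(\Bridge)^{k+1}\,\P(\Core_h)^k.
\end{equation}
On this event, a path that avoids $S$, has endpoints in $S^+$, and ends $i\ge1$ slabs after the one where it starts has weight at most
\begin{equation}\label{e:link}
K_0\sqrt{3i\max\{M,\ell\}}\le ih.
\end{equation}

Let $\Gamma$ be the geodesic between the centres of the first and last gates. We claim that $\Gamma\subset S$. Mark its two endpoints, which lie on the paths $\sigma$ of the first and last bridge. In every other bridge in which $\Gamma$ meets the middle part $\sigma[2,\ell-2]$, mark one common vertex. By Lemma \ref{l:join}, it suffices to show that every bridge is marked.

Suppose that consecutive marked vertices $o,o'$ are separated by $j\ge1$ unmarked bridges, and hence by $j+1$ cores. We cut $\Gamma_{o,o'}$ as follows. In each closed slab in which it visits $S^+$, its \emph{inner piece} runs from the first such visit to the last. In any other slab we assign the inner piece weight $0$, which is the weight of a one-vertex path. The nontrivial paths that link successive inner pieces avoid $S$. By \eqref{e:link}, their total weight is at most $(2j+2)h$.

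Compare with the concatenation of geodesics from $o$ to $o'$ through the centres of all intervening gates. In each slab, the inner piece exceeds the corresponding part of this concatenation by at most
\[
2\ \text{ in the two marked bridges},\qquad h\ \text{ in a core},\qquad-\ell/2\ \text{ in an unmarked bridge},
\]
by (B3), (C3) and (B4). The total excess is at most $4+3(j+1)h-7jh<0$. This contradicts the optimality of $\Gamma_{o,o'}$ and proves the claim.

Hence \eqref{e:stack} is a lower bound for $Q_{k(M+\ell)+\ell}$. Taking $k$th roots and letting $k\to\infty$ gives
\[
\P(\Bridge)\,\P(\Core_h)\le4e^{-\lambda(M+\ell)}.
\]
With \eqref{e:coreh}, this yields $H\sqrt N=a_N\le C+14C_0h=C+0.42H\sqrt N$, which is false for large $H$. This proves \eqref{e:aj}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dl} and of the convergence of $w^{3/2}\lambda(w)$]
The numbers $w^{3/2}\lambda(w)$ lie in $[0,C_0]$. Let $\kappa$ be any subsequential limit as $w\to\infty$. Let $\delta<1$ be a continuity point of $F(\delta)=\P(\sup|\pi|\le\delta)$, and take $n=\lceil(w/\delta)^{3/2}\rceil$. Then $P_n(w)\to F(\delta)$, so the two bounds just proved give the inequalities of Corollary \ref{c:dl}. They extend to all $\delta<1$ by right continuity. In particular, $\kappa=-\lim_{\delta\to0}\delta^{3/2}\log F(\delta)$ does not depend on the subsequence. It is positive by the upper bound in \eqref{e:BB}.
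\end{proof}

\subsection{The cost of a loss of weight}\label{ss:drop}
A large loss forces many disjoint lanes far from the strip to be light. This is the usual mechanism behind the cubic lower tail, as in \cite{BGHH,GH}. We place the lanes so that confinement can be certified, block by block, by weights that the lanes do not use.

\begin{proof}[Proof of Proposition \ref{p:drop}]
Throughout, $H_0$ is large depending on $\eps$. Put $h_0=\eps H\sqrt M\ge\sqrt M$.

\emph{Step 1: reduction.} Let $Y$ be the maximum of $L(p,q)$ over $p,q\in S$ with times in $[0,M]$ and $t(q)=t(p)+1$. By independence and Lemma \ref{l:tame},
\[
\P(A[0,M],\,Y>h_0)\le\sum_{j=0}^{M-2}Q_jQ_{M-j-2}\,Ce^{-ch_0\min\{\sqrt{h_0},\sqrt w\}}\le e^{-\lambda M-2h_0}.
\]
Here we used $Q_jQ_{M-j-2}\le Ce^{-\lambda M+2h_0/\eps}$.

For $h\ge h_0$ and integers $0\le i<j\le M$, let $E$ be the event that all of the following hold: $A[0,M]$ occurs; $Y\le h$; $X_M\le2h$; and $L(p,q)<-h$ for some $p,q\in S^+$ with $\lfloor t(p)\rfloor=i$, $\lceil t(q)\rceil=j$ and $t(q)-t(p)\ge1$. We shall prove that
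\begin{equation}\label{e:E}
\P(E)\le e^{-\lambda M-3h}.
\end{equation}
Summing over $i,j$ and $h=h_0,2h_0,4h_0,\dots$ then proves the proposition.

Let $T=j-i$. If $T\le100h$, Proposition \ref{p:md}(ii) gives
\[
\P(E)\le Q_iQ_{M-j}\,CTe^{-ch^3/T}\le e^{-\lambda M+Ch/\eps-c'h^2},
\]
and \eqref{e:E} follows. So assume that $100h<T\le M\le h^2$, and shift time so that $[i,j]$ becomes $[0,T]$.

\emph{Step 2: stages.} Let $m\ge1$ be the largest integer with $16^{-m}T\ge2h$, and put $d_k=\lfloor16^{-k}T/2\rfloor$. Then $h-1\le d_m\le16h$. The times
\[
d_m<\dots<d_1<d_0<T-d_1<\dots<T-d_m
\]
cut $[d_m,T-d_m]$ into \emph{stages}. Counting outwards from $d_0$, there are two stages of each index $0\le k<m$, and their lengths are comparable to $16^{-k}T$.

Let $\beta$ be a small absolute constant, chosen before $H_0$, and set $r_k=\beta8^{-k}\sqrt{hT}$. Let $r(t)$ be linear on each stage, with value $r_k$ at the dividing times of index $k$. Put $\zeta=h^{3/2}T^{-1/2}$. For $k\le m$ we have
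\begin{equation}\label{e:scales}
\zeta\ge\sqrt h,\qquad 64^{-k}T\ge\zeta,\qquad8^{-k}T\ge h.
\end{equation}

\emph{Step 3: lanes.} Let $n_*=\lfloor\beta^2\zeta\rfloor$. For $1\le a\le n_*$, lane $a$ consists of the points at horizontal distance less than $r(t)/(2n_*)$ from the curve $x=(2+a/n_*)r(t)$. The lanes are disjoint and lie in $\{x>2r(t)\}$. On a stage of index $k$, their slopes are at most $C\beta2^k\sqrt{h/T}\le1$ in absolute value. Put
\[
b_k=\frac{r_{k+1}}{20n_*}\asymp\beta^{-1}8^{-k}T/h.
\]
By \eqref{e:scales}, $b_k\ge1$ and $b_k^{3/2}$ is smaller than the length of the stage.

Cut the central curve of each lane, on each stage of index $k$, into segments of duration between $b_k^{3/2}$ and $2b_k^{3/2}$. The corresponding parallelograms $U$ of Proposition \ref{p:md}(iii) lie in the lane. Let $Z_a$ be the sum of the independent variables $L^U$ along lane $a$. For $\theta=cb_0^{-1/2}$, that proposition and Jensen's inequality give $\E e^{-\theta\widetilde L^U}\le e^{C\theta\sqrt{b_k}}$. Adding the centering terms, we get
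\[
\theta^{-1}\log\E e^{-\theta Z_a}\le C\sum_k\Big(\frac{16^{-k}T}{b_k}+\frac{r_k^2}{16^{-k}T}\Big)\le C\sum_k\big(\beta2^{-k}+\beta^24^{-k}\big)h\le\frac h4.
\]
So the probability that $Z_a\le-h/2$ for every $a$ is at most $e^{-n_*\theta h/4}\le e^{-c(\beta)h^3/T}$.

The lanes start at time $d_m$, within distance $3r_m$ of the axis, and $r_m^2/d_m\le C\beta^2h$. By Proposition \ref{p:md}(ii), outside an event of probability $Che^{-ch^2}$, all passage times from $[-2,2]\times[0,1]$ to the starting points of the lanes are at least $-h/4$. The same holds from the ends of the lanes to $[-2,2]\times[T-1,T]$.

Let $F$ be the event that one of these two bounds fails or that all $Z_a$ are at most $-h/2$. Then
\[
E\subset F,\qquad\P(F)\le Ce^{-c(\beta)h^3/T}.
\]
The event $F$ depends only on the weights in the lanes and in the slabs $[0,d_m]$ and $[T-d_m,T]$.

\emph{Step 4: blocks.} Put $l_k=\beta r_{k+1}^2/h=\beta^364^{-k-1}T$, which is large by \eqref{e:scales}. Cut each stage of index $k$ into \emph{blocks} with integer endpoints and lengths in $[l_k/4,l_k]$. Consider such a block $[s,s+l]$, and write $r=r_{k+1}$ and $V=\{|x|\le2r\}$. Let $A'$ be the event that some path $\gamma\subset S$ from time $s$ to time $s+l$ has the following properties.
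\begin{enumerate}
\item[(a)] Every subpath of $\gamma$ has weight at least $-3h$.
\item[(b)] Every path in $V$ with endpoints in $S^+$ and time interval $[t_1,t_2]\subset[s,s+l]$ has weight at most $W(\gamma[t_1,t_2])+6h$.
\item[(c)] No path in $V$ with the same endpoints as $\gamma$ is heavier than $\gamma$.
\end{enumerate}
This event is outside-decreasing. It depends only on weights of the block in $V$, and so on no weight in a lane.

We check that $E\subset A'$, using the geodesic $\gamma$ that witnesses $A[0,M]$. Property (c) is clear. Any subpath in the block, prolonged by one unit of time, has weight at least $-X_M$, and the added part has weight at most $Y$. This gives (a). For (b), join the endpoints of the given path to the vertices of $\gamma$ at times $t_1-1$ and $t_2+1$. This costs at most $2X_M$, and the result has weight at most $W(\gamma[t_1,t_2])+2Y$.

Next we show that
\begin{equation}\label{e:local}
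\P(A')\le2Q_l.
\end{equation}
By the Harris--FKG inequality, with probability at least $\P(A')/2$, the event $A'$ occurs and all paths avoiding $S$ are $K_0$-tame around $(0,s)$. It suffices to show that $\gamma$ is then a geodesic.

A competitor that leaves $V$ consists of $e\ge1$ excursions from $S^+$ that leave $V$, and $e+1$ paths in $V$ with endpoints in $S^+$. Split such an excursion at its first vertex outside $V$. Since $l,r\le h^2$, its weight is at most
\[
2K_0\sqrt{2+l+2r}-\frac{c_0r^2}{1+l}\le Ch-\frac{c_0h}{2\beta}\le-16h.
\]
By (a) and (b), the competitor has weight at most $W(\gamma)+6(e+1)h-13eh<W(\gamma)$. With (c), this proves \eqref{e:local}.

\emph{Step 5: conclusion.} Now fix $\beta$. The event $E$ implies $F$, the events $A'$ of all the blocks, and the existence of confined geodesics across the first $i$ and the last $M-j$ units of time. These events are independent. Moreover,
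\[
\sum_{\text{blocks}}\big(\log2+H\sqrt l\big)\le CH\sum_k\frac{16^{-k}T}{\sqrt{l_k}}\le C'H\sqrt T.
\]
The blocks and the two outer intervals have total length $M-2d_m$. By \eqref{e:local} and the hypothesis on $Q$,
\[
\P(E)\le\exp\big(-\lambda M+32C_0h+CH\sqrt M-ch^3/M\big).
\]
Since $H\sqrt M\le h/\eps$ and $h^3/M\ge\eps^2H^2h$, this gives \eqref{e:E} for $H\ge H_0$.
\end{proof}

\section{Small ball probabilities for initial segments}\label{s:init}

\begin{proof}[Proof of Theorem \ref{t:init}]
The probability is at most $Q_{\lfloor T_*\rfloor}$, so the upper bound follows from \eqref{e:aj}.

For the lower bound, let $N_1=\lceil T_*+C_1\sqrt{T_*}\rceil$ with $C_1$ large, and let $N$ maximize $e^{Bj}Q_j$ over $j\le N_1$. Since $B-\lambda\ge1$, we have $N_1-N\le a_N\le C\sqrt{N_1}$. Hence $N$ is large, regular, and at least $T_*$. By \eqref{e:aj} and Propositions \ref{p:core} and \ref{p:drop}, the bound \eqref{e:coreh} holds with $M=N-2$ and $h=C_2\sqrt N$, for any large constant $C_2$.

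Stack $\Bridge$, $\Core_h$ and $\Bridge$, with $\ell=\lceil14h\rceil$ and the outermost gates centred at $0$. The last gate has centre $z=(0,T)$, where $T=M+2\ell=T_*+O(\sqrt{T_*})$. Let $T+T'$ be the time of $\mathbf m$. If $T'<1$, the result follows from Theorem \ref{t:sb} for $P_m(w)$. So assume that $T'\ge1$.

We claim that with probability at least $1/2$, all paths are $K_0$-tame and
\begin{equation}\label{e:future}
L(q,\mathbf m)\le L(z,\mathbf m)+C\sqrt T\qquad\text{for all }q\in[-2,2]\times[0,T],
\end{equation}
with $C$ absolute. For $T'<6T$, this follows from tameness and the lower tail of $L(z,\mathbf m)$. For $T'\ge6T$, apply Lemma \ref{l:lip} at scale $T^{1/3}$ to the slab between $z$ and $\mathbf m$. For large $K_2$, its hypothesis holds with probability at least $3/4$, by Lemma \ref{l:tame} and Proposition \ref{p:md}(ii). It gives
\[
L(u,\mathbf m)\le L(z,\mathbf m)+CT^{1/3}+T^{-1/3}|x(u)|\qquad\text{whenever }t(u)=T.
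\]
Tameness gives $L(q,u)+T^{-1/3}|x(u)|\le C\sqrt T$, and \eqref{e:future} follows.

Choose $C_2$ so large that $C\sqrt T\le h$ in \eqref{e:future} and $K_0\sqrt{1+T}\le h$. Let $\mathcal O$ be the following event. Among the paths that start in $[-2,2]\times[0,T]$ and avoid $S$ before time $T$, those that end in this rectangle have weight at most $h$, and those that end at $\mathbf m$ have weight at most $L(z,\mathbf m)+h$. By the claim, $\P(\mathcal O)\ge1/2$. Among the weights before time $T$, the event $\mathcal O$ depends only on those outside $S$, and it is decreasing in them. So $\mathcal O$ and the three slab events occur together with probability at least
\[
cQ_Ne^{-2C_0\ell}\ge e^{-\lambda T_*-C\sqrt{T_*}}.
\]

On this event, cut $\Gamma_m$ as in Section \ref{ss:glue} into three inner pieces, at most two links, and a final piece. If $\Gamma_m$ missed the middle part of the second path $\sigma$, its excess over the concatenation through the centres of the gates would be at most $2+h-\ell/2+2h+h<0$. So it meets that path, and Lemma \ref{l:join} shows that it stays in $S$ up to time $T_*$.
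\end{proof}

\section{Concluding remarks and possible extensions}\label{s:dis}

\subsection{The second order term}
The following discussion is heuristic. Suppose that lowering the weight of a confined geodesic by $h$ changes the probability of the environment near the strip by a factor $e^{\theta h}$. The distant environment must then be made light, at a cost $e^{-ch^3/N}$. If $\theta>0$, optimizing over $h$ gives a factor $e^{c\theta^{3/2}\sqrt N}$, as for the corner path in \cite{MN}. The upper bound in Theorem \ref{t:sb} would then have the correct form. If instead the confined geodesic gains weight linearly in $N$, long detours should be negligible, and the lower bound should be sharp up to a constant. We cannot decide which alternative holds, or exclude a borderline case.

\subsection{Beyond exponential LPP}
Corollary \ref{c:dl} is a statement about the directed landscape. For fixed $\delta$ and large $n$, it therefore transfers to every model whose geodesics converge to $\Pi$, such as Brownian LPP \cite{DOV}. For the bounds uniform in the width, we used only Propositions \ref{p:md} and \ref{p:lim}, the Harris--FKG inequality, planarity and uniqueness of geodesics. We expect these bounds to hold in the other solvable models, but have not checked this.

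\end{document}
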